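\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\GM}{\mathbb{G}_{\mathrm m}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\LND}{LND}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

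\begin{document}

\title[Algebraic subgroups under abstract isomorphisms]{Algebraic subgroups under abstract isomorphisms\\ of automorphism groups of affine varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be complex affine varieties, of any dimensions and not necessarily normal, and let $\varphi\colon\Aut(X)\to\Aut(Y)$ be an isomorphism of abstract groups. We prove that $\varphi$ maps a connected algebraic subgroup $G$ onto an algebraic subgroup, and is algebraic on $G$ up to a field automorphism, provided that $G$ is not a semidirect product of a torus and a vector group. For every non-trivial product of this form we give a counterexample. This settles how far a theorem of Liendo, Regeta and Urech on normal surfaces extends to all dimensions. We also determine which groups acting on a non-rigid $X$ must act on $Y$. The group $\GM\times\GA^2$ need not, even for normal threefolds.
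\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is $\C$, varieties are irreducible, and algebraic groups are linear. An \emph{algebraic subgroup} of the automorphism group of an affine variety $X$ is the image of an algebraic group acting regularly on $X$. The variety $X$ is \emph{rigid} if it has no non-trivial $\GA$-action. We call an algebraic group \emph{elementary} if it has the form $T\ltimes E$, where $T$ is a torus and $E$ is a finite-dimensional $T$-module. Either factor may be trivial. By the Levi decomposition, a connected group is elementary if and only if its unipotent elements commute.

Liendo, Regeta and Urech proved that an abstract isomorphism between the automorphism groups of two normal affine surfaces takes each connected non-unipotent algebraic subgroup onto an algebraic subgroup isomorphic to it \cite[Theorem~1.1]{LRU}. Their proof relies on the dynamics of birational maps of surfaces. In higher dimension, Cantat, Regeta and Xie showed that $\Aut(\A^n)$ determines $\A^n$ \cite{CRX}. Building on this work, Regeta and van Santen showed that every isomorphism $\varphi\colon\Aut(X)\to\Aut(Y)$ preserves unipotent elements. They also showed that $\varphi(G)$ is algebraic when $G$ is connected reductive and $X$ is a $G$-spherical variety other than a torus \cite[Corollary~B and Theorem~C]{RvS}. Their result on the root subgroups of a group $G$ assumes that $G$ has a dense orbit or that $\varphi(G)$ is already known to be algebraic \cite[Proposition~8.1]{RvS}.

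Our main result needs neither a dense orbit nor normality, and it holds in all dimensions. Applying a field automorphism $\tau$ of $\C$ to matrix entries gives an abstract isomorphism $\tau_G$ from an algebraic group $G$ onto an algebraic group $G^\tau$. We call a homomorphism $\alpha\colon G\to\Aut(Y)$ \emph{$\tau$-algebraic} if $\alpha\circ\tau_G^{-1}$ is a regular action of $G^\tau$.

\begin{thm}\label{main}
Let $X$ and $Y$ be affine varieties, let $\varphi\colon\Aut(X)\to\Aut(Y)$ be an isomorphism of groups, and let $G\subset\Aut(X)$ be a connected algebraic subgroup. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $G$ contains two subgroups isomorphic to $\GA$ with different rings of invariants, which is automatic if $G$ is not elementary;
\item $X$ is not rigid, and no non-trivial $\GA$-action on $X$ commutes with $G$;
\item $X$ is not rigid, and $G$ has rank at least $\dim X-1$.
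\end{enumerate}
Then $\varphi|_G$ is $\tau$-algebraic for some field automorphism $\tau$ of $\C$. In particular, $\varphi(G)$ is an algebraic subgroup of $\Aut(Y)$ isomorphic to $G^\tau$.
\end{thm}

Part (a) applies to every faithful action of a non-solvable group, and of a group with non-commutative unipotent radical. Part (c) applies to every non-unipotent group acting on a non-rigid surface, with $Y$ arbitrary. Rigid surfaces are treated in Remark~\ref{surfaces}. The twist by $\tau$ does not change the isomorphism type of groups defined over $\Q$, such as reductive groups and the groups that occur in \cite{LRU}. It is needed from dimension three on (Example~\ref{twist}). Rigid varieties have to be excluded in (b) and (c) (Example~\ref{cusps}).

The next theorem shows that the class of groups in (a) and the bound in (c) are optimal.

\begin{thm}\label{sharp}
Every non-trivial elementary group $G$ of rank $r$ acts faithfully on a smooth affine variety $X$ of dimension $r+2$ such that, for some automorphism $\varphi$ of the group $\Aut(X)$, the image $\varphi(G)$ lies in no algebraic subgroup.
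\end{thm}

Thus a non-trivial connected group has algebraic image for all $X$, $Y$ and $\varphi$ \emph{if and only if it is not elementary}. In particular, \cite[Theorem~1.1]{LRU} fails for $\GM$ on a smooth threefold.

Even if $\varphi(G)$ is not algebraic, $G$ might act on $Y$ in some other way. For normal surfaces it always does \cite{LRU}. In general the answer is as follows.

\begin{thm}\label{transfer}
For a connected algebraic group $G$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item whenever $G$ acts faithfully on a non-rigid affine variety $X$, and $Y$ is an affine variety with $\Aut(Y)\simeq\Aut(X)$, some $G^\tau$ acts faithfully on $Y$;
\item $G$ is not an elementary group $T\ltimes E$ with $T\neq1$ and $\dim E^T\geq2$.
\end{enumerate}
Moreover, there are normal affine threefolds with isomorphic automorphism groups such that $\GM\times\GA^2$ acts faithfully on one and not on the other.
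\end{thm}

In (i), the variety $X$ is automatically non-rigid unless $G$ is a torus. For $G=\GM$ this hypothesis can be dropped by Proposition~\ref{rigid}. We leave open whether it can be dropped for tori of dimension at least two.

The proofs use the bijection that $\varphi$ induces on locally nilpotent derivations. It respects proportionality over the function field. Hence scalar multiplication on $X$ turns into multiplication by rational functions on $Y$. In the presence of a second commuting derivation, or of a torus, these functions define a field homomorphism $\C\to\C(Y)$, and so they are constant. The idea of recovering a field from a Heisenberg group goes back to Mal'cev. Recovering it from a torus acting on a root subgroup is familiar from \cite{BT} and is used in \cite{LRU,RvS}.

\section{Automorphisms and derivations of affine varieties}

\subsection{Locally nilpotent derivations}
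We refer to \cite{Fr} for the following standard facts. The group $\Aut(X)$ acts on $\OO(X)$ by $g(f)=f\circ g^{-1}$ and on $\Der\OO(X)$ by $g\cdot\xi=g\xi g^{-1}$. Both are rational modules for every algebraic subgroup. The map $\exp$ is a bijection from the set $\LND(X)$ of locally nilpotent derivations onto the set of unipotent automorphisms.

Let $0\neq\delta\in\LND(X)$. Its kernel $A$ is factorially closed and has transcendence degree $\dim X-1$. A \emph{local slice} is an element $s\in\OO(X)$ with $a=\delta(s)\in A\setminus\{0\}$. Local slices exist, and $\OO(X)_a$ is the polynomial ring $A_a[s]$. The \emph{class} of $\delta$ is
\[
V(\delta)=\{\partial\in\LND(X)\mid\partial(A)=0\}=\Frac(A)\,\delta\cap\Der\OO(X).
\]
It is an $A$-module of pairwise commuting derivations, and each of its non-zero elements has kernel $A$. Distinct classes meet only in $0$, and non-zero elements of distinct classes are linearly independent over $\C(X)$. If $X$ is not rigid, then every torus in $\Aut(X)$ has a non-zero weight vector in $\LND(X)$ \cite[Lemma~1.10]{Li}, and so it stabilizes a class.

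The first part of the next lemma is a case of \cite[Proposition~4.1]{RvS}. For the second, compare \cite[Section~2]{CDR}.

\begin{lem}\label{class}
Let $V=V(\delta)$ be a class.
\begin{enumerate}[\rm(1)]
\item An automorphism fixing every element of $V$ lies in $\exp V$. In particular, a torus that stabilizes $V$ acts faithfully on it.
\item There is a non-zero $\delta_0\in V$ such that $V=\{\partial\in\LND(X)\mid[\partial,\delta_0]=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Such an automorphism $g$ fixes $\delta$ and $A\delta$ pointwise, hence also $A$. For a local slice $s$ we get $\delta(g(s))=\delta(s)$, so $g(s)\in s+A$. Thus $g=\exp(f\delta)$ on $A_a[s]$ for some $f\in A_a$. The derivation $f\delta=\log g$ preserves $\OO(X)$, so it lies in $V$.

(2) Let $b$ be the product of the elements of a transcendence basis of $A$, and put $\delta_0=b\delta$. Suppose that $\partial\in\LND(X)$ commutes with $\delta_0$. Then $\exp(c\partial)(b)$ and $\exp(c\partial)\cdot\delta$ are polynomials in $c$ whose product is the constant $\delta_0$. Their degrees add, since $\Der\OO(X)$ is torsion-free. Hence $\partial(b)=0$. By factorial closedness, $\partial$ kills the transcendence basis, and therefore $A$.
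\end{proof}

\subsection{Field homomorphisms}

\begin{lem}\label{fields}
\begin{enumerate}[\rm(1)]
\item Every field homomorphism $\C\to\C(Y)$ takes values in $\C$.
\item Let $\tau_1,\dots,\tau_k\colon\C\to\C$ be distinct field homomorphisms and $\chi_1,\dots,\chi_k$ characters of a torus $T$. If $\prod_i\tau_i(\chi_i(t))=1$ for all $t\in T$, then all $\chi_i$ are trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A non-zero element of the image has roots of all orders in $\C(Y)$. So it has neither zeros nor poles on a normal projective model of $Y$.

(2) By restricting to one-parameter subgroups we may assume $T=\C^*$. The Zariski closure of the additive group $\{(\tau_1(c),\dots,\tau_k(c))\mid c\in\C\}$ is a linear subspace of $\C^k$. It is all of $\C^k$ by Dedekind's lemma. So no non-trivial monomial equals $1$ at all non-zero points of this group.
\end{proof}

The following is a variant of a lemma from \cite[Section~5]{LRU}.

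\begin{lem}\label{generate}
Let $G$ be an algebraic group generated by closed connected subgroups $G_i$. A homomorphism $\alpha\colon G\to\Aut(Y)$ that is $\tau$-algebraic on every $G_i$ is $\tau$-algebraic.
\end{lem}

\begin{proof}
Replacing $G$ by $G^\tau$, we may assume that $\tau$ is the identity. By \cite[Proposition~2.2]{Bo} we have $G=G_{i_1}\cdots G_{i_k}$ for suitable indices. Hence the $\alpha(G)$-orbit of any element of $\OO(Y)$ spans a finite-dimensional space $W$. The graph of $G\to\GL(W)$ is the image of $G_{i_1}\times\dots\times G_{i_k}$ under a morphism. It is therefore a constructible subgroup of $G\times\GL(W)$, hence closed. Its projection to $G$ is a bijective homomorphism, hence an isomorphism. Thus $\OO(Y)$ is a rational $G$-module.
\end{proof}

\subsection{The bijection induced by an isomorphism}
Until the end of Section~\ref{positive} we fix affine varieties $X,Y$ and a group isomorphism $\varphi\colon\Aut(X)\to\Aut(Y)$.

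\begin{thm}[{\cite[Corollary~B]{RvS}}]\label{unip}
The isomorphism $\varphi$ maps unipotent elements to unipotent elements.
\end{thm}

The same holds for $\varphi^{-1}$. So there is a bijection $\LND(X)\to\LND(Y)$, $\delta\mapsto\delta'$, defined by
\[
\varphi(\exp\delta)=\exp\delta'.
\]
We write $V'$ for the image of a subset $V$. For $\delta\neq0$, the restriction of $\varphi$ to $\exp(\C\delta)$ is $\tau$-algebraic if and only if $(c\delta)'=\tau(c)\delta'$ for all $c\in\C$.

\begin{lem}\label{prime}
Let $\delta,\partial\in\LND(X)$ and $g\in\Aut(X)$, and let $V$ be a class.
\begin{enumerate}[\rm(1)]
\item We have $(g\cdot\delta)'=\varphi(g)\cdot\delta'$. The derivations $\delta,\partial$ commute if and only if $\delta',\partial'$ do, and then $(\delta+\partial)'=\delta'+\partial'$.
\item The set $V'$ is a class, and $V\to V'$ is $\Q$-linear.
\item If $\exp\partial$ stabilizes $V$, then $[\partial,v]\in V$ and $[\partial,v]'=[\partial',v']$ for all $v\in V$.
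\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because two locally nilpotent derivations commute exactly when their exponentials do.

For (2), take $\delta_0\in V$ as in Lemma~\ref{class}(2). Then $V'$ consists of all elements of $\LND(Y)$ commuting with $\delta_0'$, so it contains $V(\delta_0')$. The elements of $V'$ commute pairwise, so Lemma~\ref{class}(2) applied to $V(\delta_0')$ gives equality. The map $V\to V'$ is additive by (1).

For (3), the $\Q$-linear map $V\to V'$ intertwines the locally unipotent operators $\exp(\ad\partial)$ and $\exp(\ad\partial')$. Hence it intertwines their logarithms.
\end{proof}

\section{Images of unipotent subgroups}

\begin{lem}\label{pair}
Let $\delta,\partial\in\LND(X)$ be non-zero commuting derivations in different classes. Then there is a field automorphism $\tau$ of $\C$ with $(c\delta)'=\tau(c)\delta'$ and $(c\partial)'=\tau(c)\partial'$ for all $c\in\C$.
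\end{lem}

\begin{proof}
By Lemma~\ref{prime}(2) we can write $(c\partial)'=\tau(c)\partial'$, where $\tau\colon\C\to\C(Y)$ is additive and $\tau(1)=1$. Both $\partial'$ and $\tau(c)\partial'$ commute with $\delta'$, so $\delta'(\tau(c))=0$. Put $V=V(\delta)$. Every element of $V'$ then kills $\tau(c)$. Since $\exp(c\partial)$ stabilizes $V$, Lemma~\ref{prime}(3) gives
\[
(c[\partial,v])'=[\tau(c)\partial',v']=\tau(c)[\partial',v']=\tau(c)[\partial,v]'\qquad(v\in V).
\]
So $(cw)'=\tau(c)w'$ for all $w$ in the vector space $[\partial,V]$, which is non-zero by Lemma~\ref{class}(2). For $w\neq0$ in this space,
\[
\tau(c_1c_2)w'=(c_1c_2w)'=\tau(c_1)(c_2w)'=\tau(c_1)\tau(c_2)w'.
\]
Thus $\tau$ is a field homomorphism, and $\tau(\C)\subset\C$ by Lemma~\ref{fields}(1). This shows $(\C\partial)'\subset\C\partial'$. The same argument for $\varphi^{-1}$ gives the opposite inclusion, so $\tau$ is an automorphism of $\C$.

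We may exchange $\delta$ and $\partial$, and we may replace $\partial$ by $\partial+\delta$. This gives automorphisms $\tau_1,\tau_2$ with $(c\delta)'=\tau_1(c)\delta'$ and $(c\partial+c\delta)'=\tau_2(c)(\partial'+\delta')$. By additivity,
\[
\tau_2(c)(\partial'+\delta')=\tau(c)\partial'+\tau_1(c)\delta'.
\]
As $\partial'$ and $\delta'$ are linearly independent, $\tau=\tau_2=\tau_1$.
\end{proof}

\begin{prop}\label{unipotent}
Let $U\subset\Aut(X)$ be a unipotent algebraic subgroup whose Lie algebra is not contained in a class. Then $\varphi|_U$ is $\tau$-algebraic for some $\tau$.
\end{prop}

\begin{proof}
Choose $\delta\neq0$ in the center of $\Lie U$. Lemma~\ref{pair} applies to $\delta$ and any $\partial\in\Lie U\setminus V(\delta)$. The resulting $\tau$ is determined by $(c\delta)'=\tau(c)\delta'$, so it does not depend on $\partial$. These $\partial$ form the complement of a proper subspace, so they span $\Lie U$. Hence the groups $\exp(\C\partial)$ generate $U$, and Lemma~\ref{generate} applies.
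\end{proof}

\section{Images of tori}

\subsection{Non-rigid varieties}
The image of a torus need not be a torus. The next proposition describes the defect. We write characters additively, and we let a field homomorphism $\C\to\C$ act coordinatewise on $T=(\C^*)^r$.

\begin{prop}\label{torus}
Let $T\subset\Aut(X)$ be a non-trivial torus with character group $M$, and let $V=\bigoplus_{\chi\in M}V_\chi$ be the weight decomposition of a $T$-stable class. There exist a field automorphism $\tau$ of $\C$ and a faithful regular action $\iota\colon T\to\Aut(Y)$ such that:
\begin{enumerate}[\rm(1)]
\item $\iota(T)$ stabilizes $V'$, and its weight space of weight $\chi$ is $V'_\chi:=(V_\chi)'$;
\item $(cv)'=\tau(c)v'$ for all $c\in\C$ and $v\in V_\chi$ with $\chi\neq0$;
\item $\varphi(t)\in\iota(\tau(t))\exp(V'_0)$ for all $t\in T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{class}(1) the weights of $V$ generate $M$. Fix $0\neq\delta\in V_e$ with $e\neq0$, and let $A\subset\OO(Y)$ be the kernel of $\delta'$.

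Choose $t_0\in T$ whose coordinates are distinct primes, and put $g_0=\varphi(t_0)$. The numbers $\chi(t_0)$, $\chi\in M$, are rational and pairwise distinct. Since $V\to V'$ is $\Q$-linear, $g_0$ acts on $V'_\chi$ by $\chi(t_0)$. So $V'=\bigoplus V'_\chi$ is the eigenspace decomposition of the $\C$-linear operator $g_0$. In particular, each $V'_\chi$ is a $\C$-subspace.

The subspace $A\delta'\subset V'$ is $g_0$-stable. Hence $A=\bigoplus_{\mu\in M}A_\mu$, where $g_0$ acts on $A_\mu$ by $\mu(t_0)$, and $A_\mu V'_\chi\subset V'_{\chi+\mu}$. We note:
\begin{equation}\label{ratio}
\text{every eigenvector $f\in\Frac A$ of $g_0$ is a ratio of homogeneous elements of $A$.}
\end{equation}
Indeed, the ideal $\{b\in A\mid bf\in A\}$ is non-zero and $g_0$-stable, so it contains an eigenvector.

\smallskip
\emph{Step 1. Each $g=\varphi(t)$, $t\in T$, fixes every $g_0$-invariant element $f\neq0$ of $\Frac A$.}

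Write $f=a/b$ with $a,b\in A_\mu$. Choose $m\in\{2,3\}$ with $\chi=e+m\mu\neq0$, and put $w=b^m\delta'$. Then $w$, $fw$ and $f^2w$ lie in $V'_\chi$. If $\chi(t)=-1$, then $g$ acts on $V'_\chi$ by $-1$, and $g(f)=f$ follows.

Otherwise choose $t_1\in T$ with $\chi(t_1)=\chi(t)+1$, and put $g_1=\varphi(t_1)$. By additivity, $g_1=g+1$ as operators on $V'_\chi$. Write $g\cdot w=uw$ and $g_1\cdot w=u_1w$ with $u,u_1\in\C(Y)^*$. Evaluating on $f^iw$ gives
\[
u_1\,g_1(f)^i=u\,g(f)^i+f^i\qquad(i=0,1,2).
\]
The left-hand sides form a geometric progression. Therefore
\[
0=(u+1)\bigl(u\,g(f)^2+f^2\bigr)-\bigl(u\,g(f)+f\bigr)^2=u\,\bigl(g(f)-f\bigr)^2.
\]

\smallskip
\emph{Step 2. There is a field homomorphism $\tau\colon\C\to\C$ satisfying \textup{(2)}.}

Let $\chi\neq0$ be a weight of $V$. The ratio of two non-zero elements of $V'_\chi$ is $g_0$-invariant. So by Step~1, each $\varphi(t)$ acts on $V'_\chi$ as multiplication by a single rational function. As $\chi$ is surjective, for every $c\in\C$ there is $\tau_\chi(c)\in\C(Y)$ with $(cv)'=\tau_\chi(c)v'$ for all $v\in V_\chi$. This formula shows that $\tau_\chi$ is a field homomorphism. It takes values in $\C$ by Lemma~\ref{fields}(1). It remains to see that $\tau_\chi$ does not depend on $\chi$.

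First let $0\neq a\in A_\mu$ with $\chi+\mu\neq0$, and take $0\neq w\in V'_\chi$. For $i=0,1,2$ put $\chi_i=\chi+i\mu$ and $\tau_i=\tau_{\chi_i}$, where $\tau_2$ is arbitrary if $\chi_2=0$. The automorphism $g=\varphi(t)$ multiplies $a^iw$ by $\tau_i(\chi_i(t))$. These three scalars form a geometric progression with ratio $g(a)/a$, so
\[
\tau_0(\chi_0(t))\,\tau_1(\chi_1(t))^{-2}\,\tau_2(\chi_2(t))=1\qquad(t\in T).
\]
If $\tau_0\neq\tau_1$, then one of these two also differs from $\tau_2$. Lemma~\ref{fields}(2) would give $\chi_0=0$ or $\chi_1=0$. Hence $\tau_\chi=\tau_{\chi+\mu}$.

Now let $v\in V'_\chi$ and $w\in V'_\eta$ be non-zero, with $\chi,\eta\neq0$. By \eqref{ratio}, $bv=aw$ for some non-zero homogeneous $a,b\in A$. If $bv$ has weight $0$, we multiply both $a$ and $b$ by $b$, which changes this weight to $-\chi$. So we may assume that $bv$ has weight $\zeta\neq0$. Then $\tau_\chi=\tau_\zeta=\tau_\eta$.

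In particular, $\varphi(t)$ acts on $V'_\chi$ by $\tau(\chi(t))=\chi(\tau(t))$ for every $\chi$, including $\chi=0$.

\smallskip
\emph{Step 3. Construction of $\iota$.}

The ideal $A\cap\delta'(\OO(Y))$ of $A$ is non-zero and $g_0$-stable. So $\delta'$ has a local slice $s$ with $a=\delta'(s)\in A_\mu$ for some $\mu$. Put $\nu=\mu-e$. Then $\delta'(g_0(s))=\nu(t_0)a$, so
\[
g_0(s)=\nu(t_0)s+b\quad\text{with } b=\textstyle\sum_\eta b_\eta\in A.
\]
After adding $\sum_{\eta\neq\nu}b_\eta/(\nu(t_0)-\eta(t_0))$ to $s$, we may assume $b\in A_\nu$.

Extend the $M$-grading of $A$ to $A_a[s]$ by $\deg s=\nu$. The operator $g_0-\chi(t_0)$ preserves the component of degree $\chi$ and lowers the degree in $s$ there. So the homogeneous components are the generalized eigenspaces of $g_0$. It follows that the $g_0$-stable subalgebra $\OO(Y)\subset A_a[s]$ is graded. Let $\iota$ be the corresponding action of $T$.

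The derivation $\delta'=a\,\partial/\partial s$ has weight $e$ for $\iota$. By \eqref{ratio}, every element of $V'_\chi$ has weight $\chi$. This proves (1). The action is faithful because these weights generate $M$.

The automorphism $\iota(\tau(t))^{-1}\varphi(t)$ fixes $V'$ pointwise, so it lies in $\exp V'$ by Lemma~\ref{class}(1). It commutes with $\iota(T)$, because $\varphi(t)$ commutes with $g_0$ and so preserves the grading. Hence it lies in $\exp V'_0$, which proves (3).

\smallskip
\emph{Step 4. The homomorphism $\tau$ is surjective.}

Apply Step~2 to $\varphi^{-1}$, the torus $\iota(T)$ and the class $V'$. This gives $\sigma\colon\C\to\C$ with $c\delta'=(\sigma(c)\delta)'=\tau(\sigma(c))\delta'$ for all $c\in\C$.
\end{proof}

\begin{cor}\label{twoclasses}
In Proposition~\ref{torus}, assume that $V_0=0$ or that $T$ stabilizes a second class. Then $\varphi|_T$ is $\tau$-algebraic.
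\end{cor}

\begin{proof}
The two factors in (3) commute, so they form the Jordan decomposition of $\varphi(t)$ as a locally finite operator on $\OO(Y)$. By uniqueness of this decomposition, the unipotent part lies in $\exp W'_0$ for every $T$-stable class $W$. Under either hypothesis it is trivial, and $\varphi(t)=\iota(\tau(t))$.
\end{proof}

\subsection{Rigid varieties}
This subsection is not needed for the three main theorems. By Theorem~\ref{unip}, if $X$ is rigid then so is $Y$. In this case $\Aut(X)$ and $\Aut(Y)$ have unique maximal tori $T_X$ and $T_Y$ \cite[Theorem~2.1]{AG}.

\begin{prop}\label{rigid}
Let $X$ be rigid. If $T_X\neq1$, then $T_Y\neq1$. If $\dim T_Y\geq\dim Y-1$, then $\varphi(T_X)\subset T_Y$.
\end{prop}

\begin{proof}
Put $D=\varphi(T_X)$. If $T_X\neq1$, the closure of $D$ in the ind-group $\Aut(Y)$ is commutative and uncountable. Its neutral component has countable index and is a union of connected algebraic subgroups \cite[Theorem~B and Remark~1.1]{CRX}. These are tori, since $Y$ is rigid. So $T_Y\neq1$.

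Now assume $\dim T_Y\geq\dim Y-1$. The group $D$ is divisible, so every homomorphism from $D$ to a residually finite group is trivial. Hence $D$ centralizes $T_Y$ and preserves each weight space $R_\chi$ of $R=\OO(Y)$. Each $R_\chi$ is a finite $R_0$-module. We claim that $D$ acts locally finitely on it. This is clear if $R_0=\C$.

Otherwise $\C(Y)^{T_Y}$ is the function field of a smooth projective curve. The poles of the elements of $R_0$ form a finite set $S$ on this curve, and $D$ fixes $S$ pointwise. Fix $0\neq f_\chi\in R_\chi$. For $p\in S$, the map $g\mapsto\ord_p(g(f_\chi)/f_\chi)$ is a homomorphism $D\to\Z$, hence zero. So $D$ preserves the spaces
\[
\{f\in R_\chi\mid\ord_p(f/f_\chi)\geq-n\text{ for all }p\in S\}.
\]
They are finite-dimensional, because the poles of $f/f_\chi$ outside $S$ are bounded. This proves the claim. Thus $D$ lies in an algebraic subgroup, hence in its neutral component, which is a torus.
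\end{proof}

\begin{rem}\label{surfaces}
For two rigid surfaces we obtain $\varphi(T_X)=T_Y$, and comparing torsion gives $\dim T_X=\dim T_Y$. The only normal rigid surface with $\dim T_X=2$ is $\GM^2$. There each one-dimensional subtorus is the centralizer in $T_X$ of a monomial automorphism. Its image is therefore closed and divisible, so it is a subtorus, again of dimension one. This recovers the cases of \cite[Theorem~1.1]{LRU} that Theorem~\ref{main}(c) does not cover.
\end{rem}

\section{Proofs of the main theorems}

\subsection{Algebraic subgroups and their actions}\label{positive}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (a), and let $B=T\ltimes U$ be a Borel subgroup of $G$.

Suppose first that $\Lie U$ is not contained in a class. By Proposition~\ref{unipotent}, $\varphi|_U$ is $\tau$-algebraic for some $\tau$. We claim that $\varphi|_T$ is $\tau$-algebraic too, and we may assume $T\neq1$. Choose a weight vector $\delta\neq0$ in the center of $\Lie U$. The class $V=V(\delta)$ is $B$-stable. Some weight vector of $\Lie U$ lies outside $V$, so $T$ stabilizes a second class. By Corollary~\ref{twoclasses}, $\varphi|_T$ is $\sigma$-algebraic, where $\sigma$ is the field automorphism that Proposition~\ref{torus} attaches to $V$.

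Take $0\neq v\in V_\chi$ with $\chi\neq0$, and a finite-dimensional $U$-submodule $W\subset V$ containing $v$. Proposition~\ref{unipotent} applies to the unipotent algebraic group $U\exp(W)$. It gives the same $\tau$, since this group contains $U$. Hence $\tau(c)v'=(cv)'=\sigma(c)v'$ for all $c$, and $\sigma=\tau$. This proves the claim.

By Lemma~\ref{generate}, $\varphi$ is $\tau$-algebraic on $B$. It is then $\tau$-algebraic on every conjugate of $B$ in $G$. These conjugates generate $G$, so Lemma~\ref{generate} finishes this case.

Suppose next that $\Lie U$ is contained in a class $V$. Every unipotent element of $G$ is conjugate into $U$, so (a) implies that $V$ is not $G$-stable. The Lie algebra of the unipotent radical is a $G$-stable subspace of $V$, hence zero. Thus $G$ is reductive, and it is not a torus. Two opposite root vectors do not commute, so they define two different $T$-stable classes. By Corollary~\ref{twoclasses}, $\varphi|_T$ is $\tau$-algebraic for some $\tau$. The conjugates of $T$ generate $G$, and we conclude as before.

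Now assume that $X$ is not rigid and that (a) fails. The unipotent elements of $G$ then commute, and
\begin{equation}\label{thin}
G=T\ltimes\exp E,\quad\text{where $E$ is a $T$-submodule of a $T$-stable class $V$.}
\end{equation}
Here $V$ is any $T$-stable class if $E=0$. Suppose that $V_0=0$, so that $T\neq1$. By Corollary~\ref{twoclasses} and Proposition~\ref{torus}(2), $\varphi$ is $\tau$-algebraic on $T$ and on $\exp(\C v)$ for every weight vector $v\in E$. So it is $\tau$-algebraic on $G$. This proves the theorem under hypothesis (b), since $\exp V_0$ commutes with $G$.

It remains to treat (c) when there is a non-zero $\delta\in V_0$. We enlarge the torus. Put $A=\ker\delta$. The torus $T$ fixes $\delta$ and acts faithfully on $V$, so it acts faithfully on $A$. As $\dim T$ is at least the transcendence degree of $A$, every $T$-invariant element of $\Frac A$ is constant. Choose a homogeneous local slice $s$, and put $a=\delta(s)$ and $y=s/a$. Then $y$ is $T$-invariant, $\delta=\partial/\partial y$ on $A_a[y]$, and the weight spaces of $A_a$ have dimension at most one.

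Each weight space of $\OO(X)$ therefore has the form $fN$, where $f\in A_a$ and $N\subset\C[y]$ is a subspace stable under differentiation. Such a subspace is spanned by monomials. So the $\GM$-action on $A_a[y]$ that fixes $A$ and scales $y$ preserves $\OO(X)$. It commutes with $T$ and acts on all of $V$ with weight $-1$. Together with $T$ it generates a torus $\widetilde T$ that stabilizes $E$ and fixes no non-zero element of $V$. The case $V_0=0$ now applies to $\widetilde T\ltimes\exp E\supset G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}, \textup{(ii)}$\Rightarrow$\textup{(i)}]
By Theorem~\ref{main}(a) we may assume that $G$ is as in \eqref{thin}.

Suppose $T=1$. If $\dim Y\geq2$, the class $V'$ is infinite-dimensional, so every vector group acts faithfully on $Y$. If $\dim Y=1$, then $\dim V'=1$. Theorem~\ref{main}(c), applied to $\varphi^{-1}$ and $\exp V'$, gives $\dim V=1$. So $G$ embeds in $\exp V'$ in this case too.

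Suppose $T\neq1$, so that $\dim E^T\leq1$. By Proposition~\ref{torus} we have $\dim V'_\chi=\dim V_\chi$ for $\chi\neq0$, and $V'_0\neq0$ if $V_0\neq0$. So $V'$ contains a $T$-submodule $\widetilde E$ isomorphic to $E$. The algebraic subgroup $\iota(T)\ltimes\exp\widetilde E$ is isomorphic to $G$.
\end{proof}

\subsection{A family of hypersurfaces}
Our counterexamples come from one construction. It is modeled on the surface of Dubouloz and Kraft described in \cite[Section~6.4]{LRU}.

Let $B$ be a smooth variety without rational curves, complete or not, such that $\Aut(B)=1$ and $\OO(B)^*=\C^*$. Let $L_1,\dots,L_r$ be line bundles that are $\Z$-linearly independent in $\Pic(B)$. For $m\in\Z^r$ put $L^m=\bigotimes_iL_i^{m_i}$. Then
\[
P=\Spec_B\bigoplus_{m\in\Z^r}L^m
\]
is a torsor over $B$ under $T=\GM^r$.

\begin{lem}\label{torsor}
Every morphism $\A^1\to P$ is constant, $\OO(P)^*=\C^*$, and $\Aut(P)=T$.
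\end{lem}

\begin{proof}
A morphism from $\A^1$ lands in a fiber of $P\to B$, which is a torus, so it is constant. A unit of a $\Z^r$-graded domain is homogeneous. So a unit on $P$ trivializes some $L^m$. Then $m=0$, and the unit is constant.

An automorphism of $P$ permutes the fibers, since $B$ has no rational curves. It induces an automorphism of $B$, which is the identity. Local generators of $L^m$ are units, so the automorphism maps $L^m$ isomorphically onto some $L^{\widetilde m}$. Then $\widetilde m=m$, and it acts on $L^m$ by a scalar. Hence it lies in $T$.
\end{proof}

\begin{prop}\label{hypersurface}
Let $Z=\Spec A$ be an affine $T$-variety whose smooth locus is $P$. Let $h,p,q\in A$ be non-zero homogeneous elements of weights $d,2\nu,3\nu\in\Z^r$, with $p,q\notin hA$. Assume that
\[
X=\{hy=x^3+px+q\}\subset Z\times\A^2
\]
is smooth over $P$, in the sense that the preimage of $P$ is non-singular. Let $T$ act on $x$ and $y$ with weights $\nu$ and $3\nu-d$. Then $X$ is a variety whose smooth locus is the preimage of $P$, and
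\[
\Aut(X)=T\ltimes\exp(A\delta),\qquad\LND(X)=A\delta,
\]
where $\delta=h\,\partial/\partial x+(3x^2+p)\,\partial/\partial y$ has weight $d-\nu$.
\end{prop}

\begin{proof}
The $A$-module $\OO(X)$ is free with basis $x^iy^j$, where $0\leq i\leq2$ and $j\geq0$. So it embeds in the domain $\OO(X)_h=A_h[x]$. The basis elements have pairwise distinct degrees $i+3j$ in $x$. Hence the elements of $\OO(X)$ of degree at most $2$ have coefficients in $A$, and $\ker\delta=A$. Since $X\to Z$ is flat, smooth points of $X$ lie over smooth points of $Z$.

Let $g\in\Aut(X)$. A general orbit of $\exp(\C\delta)$ is an affine line in the smooth locus. Its images under $g^{\pm1}$ project to points of $P$, by Lemma~\ref{torsor}. So $g^{\pm1}(A)\subset\ker\delta=A$. The induced automorphism of $Z$ preserves $P$ and therefore lies in $T$. Composing with an element of $T$, we may assume that $g$ fixes $A$ pointwise.

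Then $g(x)=ux+b$ with $b\in A$ and $u\in A^*=\C^*$. We compute
\[
h\bigl(g(y)-u^3y\bigr)=3u^2b\,x^2+\bigl(3ub^2+(u-u^3)p\bigr)x+b^3+pb+(1-u^3)q.
\]
All three coefficients on the right must lie in $hA$. This gives $b\in hA$, and then $u=u^3=1$ because $p,q\notin hA$. So $g=\exp((b/h)\delta)$. Finally, a unipotent automorphism has trivial image in $T$, whence $\LND(X)=A\delta$.
\end{proof}

For $V=A\delta$, the proposition gives a direct product decomposition
\begin{equation}\label{product}
\Aut(X)\simeq\Bigl(T\ltimes\bigoplus_{\chi\neq0}V_\chi\Bigr)\times V_0,\qquad V_\chi=A_{\chi+\nu-d}\,\delta.
\end{equation}

\subsection{Examples and counterexamples}
Fix a smooth projective curve $C$ of genus $3$ with trivial automorphism group, and a point $c_0\in C$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $G=T\ltimes E$. Take $B=C\setminus\{c_0\}$. Its Picard group is the Jacobian of $C$, which has infinite rank, so suitable $L_1,\dots,L_r$ exist. Apply Proposition~\ref{hypersurface} with $Z=P$, a non-constant $h\in\OO(B)$, and $p=q=1$. The variety $X$ has dimension $r+2$. It is smooth because $x^3+x+1$ has simple roots. Every $V_\chi=H^0(B,L^\chi)\,\delta$ is infinite-dimensional. So $E$ embeds in $V$, and $G$ embeds in $\Aut(X)$.

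If $T\neq1$, the quotient of $T$ by its torsion subgroup is an infinite-dimensional $\Q$-vector space. So there is a group homomorphism $\lambda\colon T\to V_0$ whose image spans an infinite-dimensional $\C$-subspace. By \eqref{product},
\[
\varphi(t\exp v)=t\exp(v+\lambda(t))
\]
defines an automorphism of $\Aut(X)$. If $T=1$, let $\varphi$ be induced by a $\Q$-linear automorphism of $V$ such that the image of $E$ spans an infinite-dimensional $\C$-subspace. In both cases the $\varphi(G)$-orbit of $x\in\OO(X)$ spans an infinite-dimensional space. So $\varphi(G)$ lies in no algebraic subgroup.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{transfer}]
Let $G=T\ltimes E$ with $r=\dim T\geq1$ and $\dim E^T\geq2$. Note that $G^\tau\simeq G$ for all $\tau$. We will find $n\in\Z^r$ and graded algebras $A,\widetilde A$ as in Proposition~\ref{hypersurface}, over a projective base $B$, such that
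\begin{equation}\label{dims}
\dim A_{n+\chi}\geq\dim E_\chi\ \text{ for all }\chi,\qquad
\dim\widetilde A_m=\dim A_m\ \text{ for }m\neq n,\qquad
\dim\widetilde A_n=1.
\end{equation}
For both algebras, the line bundle of weight $n$ will be ample, and the components of weight $kn$, $k\geq2$, will consist of all sections of its powers. The ninth power will be globally generated.

Given these, apply Proposition~\ref{hypersurface} to each algebra with $d=2n$, $\nu=3n$ and general $h,p,q$. Then $h$ divides neither $p$ nor $q$. For fixed $h$ and $p$, the total space of the family of hypersurfaces parametrized by $q$ is an affine bundle over $P\times\A^2$. So the smoothness assumption holds for general $q$, by generic smoothness.

Let $X$ and $Y$ be the resulting varieties. Since $\C^k\simeq\C$ as groups for every $k\geq1$, \eqref{product} and \eqref{dims} give $\Aut(X)\simeq\Aut(Y)$. They also show that $G$ acts faithfully on $X$. Suppose that $G$ acts faithfully on $Y$. Its maximal torus then maps injectively and algebraically to the quotient $T$ of $\Aut(Y)$, hence onto it. So the Lie algebra of $E^T$ embeds in the weight-zero part $\widetilde A_n\delta$ of $\LND(Y)$. This is impossible, as $\dim\widetilde A_n=1$.

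To construct the algebras, recall that the cone $\Spec\bigoplus_{m\geq0}H^0(L^m)$ over a smooth projective curve with an ample bundle $L$ is a normal surface. The complement of the vertex is the associated $\GM$-torsor. The vertex is singular if the curve is not rational, since a positively graded algebra that is regular at its vertex is a polynomial ring.

\smallskip
\emph{The group $\GM\times\GA^2$.} Take $B=C$ and $n=1$. Let $A$ be the section ring of $\omega_C(-c_0)$, and $\widetilde A$ that of a general line bundle of degree $3$. By Riemann--Roch,
\[
\dim A_1=2,\qquad\dim\widetilde A_1=1,\qquad\dim A_m=\dim\widetilde A_m=3m-2\quad(m\geq2).
\]
So \eqref{dims} holds. The threefolds $X$ and $Y$ are hypersurfaces in Cohen--Macaulay varieties, and each is singular only along the line over the vertex. They are normal by Serre's criterion.

\smallskip
\emph{The general case.} Let $B$ be a product of $r$ pairwise non-isomorphic curves of genus $3$ with trivial automorphism groups, so that $\Aut(B)=1$. Let $L_i$ be the pull-back of the canonical bundle of the $i$-th factor, and put $\widehat A=\bigoplus_{m\in\Z_{\geq0}^r}H^0(B,L^m)$. Then $\Spec\widehat A$ is a product of cones, with smooth locus $P$.

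Write $|m|=\sum m_i$. Choose $n=(k,\dots,k)$ with $k$ so large that $|n+\chi|>|n|/2$ and $\dim\widehat A_{n+\chi}\geq\dim E_\chi$ for all weights $\chi$ of $E$. Put
\[
A=\C\oplus\bigoplus_{|m|>|n|/2}\widehat A_m,
\]
and let $\widetilde A\subset A$ be obtained by replacing $A_n$ by a line in it. This is a subalgebra, since $n$ is not a sum of two non-zero weights of $A$. Both algebras have finite codimension in $\widehat A$, so they are finitely generated. Their spectra agree with $\Spec\widehat A$ away from the vertex and are not normal at the vertex. So both have smooth locus $P$, and \eqref{dims} holds.
\end{proof}

We end with the two examples announced after Theorem~\ref{main}.

\begin{exa}\label{twist}
Let $f(x,y)$ be a binary quartic with distinct roots, and let $E_f$ be the span of $f$ and all its partial derivatives of all orders. Consider the connected algebraic subgroup
\[
G_f=\{(x+a,\ y+b,\ cz+e(x,y))\mid a,b\in\C,\ c\in\C^*,\ e\in E_f\}\subset\Aut(\A^3).
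\]
Let $\mathfrak u$ be the Lie algebra of its unipotent radical. The centralizer of $[\mathfrak u,\mathfrak u]$ in $\mathfrak u$ is $\mathfrak e=E_f\,\partial_z$. The operator $\ad(a\partial_x+b\partial_y)^4$ vanishes on $\mathfrak e$ exactly when $f(a,b)=0$. So the algebraic group $G_f$ determines four points of the projective line $\mathbb P(\mathfrak u/\mathfrak e)$, and hence the $j$-invariant of $f$.

Applying $\tau$ to coefficients is an automorphism $\varphi$ of $\Aut(\A^3)$ with $\varphi(G_f)=G_{\tau(f)}$. If $\tau$ moves the $j$-invariant, then $\varphi(G_f)$ is not isomorphic to $G_f$ as an algebraic group.
\end{exa}

\begin{exa}\label{cusps}
Let $X=\Spec\C[x^2,x^3,y^2,y^5]$. An automorphism of $X$ lifts to the normalization $\A^2$ and preserves the conductor $(x^2y^4)$, so it is diagonal. Thus $\Aut(X)=\GM^2$, and $X$ is rigid. The automorphism $(t_1,t_2)\mapsto(t_1,\overline{t_2})$ maps the subtorus $\{t_1=t_2\}$ onto a proper dense subgroup. So parts (b) and (c) of Theorem~\ref{main} fail for rigid varieties.
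\end{exa}

\end{document}
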